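\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\items}{\mathcal{M}}
\newcommand{\MMS}{\mathrm{MMS}}

\title{A short proof of the $\frac{3}{5}$-MMS guarantee\\ with subjective divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Under subjective divisibility, agents with additive valuations may disagree on which goods retain their value when cut. Feige proved that in this model every agent can be given $\frac{3}{5}$ of her maximin share (MMS). We give a simpler proof, which uses the maximin partition of an agent only to derive two inequalities. As a by-product, a $\frac{3}{5}$-MMS allocation can be computed in polynomial time even when the MMS values are not known.
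\end{abstract}

\section{Introduction}

This note concerns the subjective divisibility model of Bei, Liu and Lu~\cite{BLL25}. A set $\items$ of $m$ items is to be divided among $n$ agents. Agent $i$ has a value $v_i(e) \ge 0$ for each item $e$. The items of a set $D_i \subseteq \items$ are {\em divisible} for her, and the others are {\em indivisible} for her. A {\em bundle} $B$ contains a fraction $B_e \in [0,1]$ of each item $e$, and its value to $i$ is
$$v_i(B) = \sum_{e \in D_i} B_e\, v_i(e) \; + \sum_{e \notin D_i,\; B_e = 1} v_i(e).$$
An {\em allocation} $A$ consists of $n$ bundles whose fractions of each item sum to at most~1. The {\em maximin share} of agent $i$ is
$$\MMS_i = \max_A \min_j v_i(A_j),$$
and $A$ is a $\rho$-MMS allocation if $v_i(A_i) \ge \rho \cdot \MMS_i$ for all $i$.

The ratio $\rho = \frac{1}{2}$ was obtained in~\cite{BLL25}, where it was also proved that no ratio above $\frac{2}{3}$ can be guaranteed for any $n \ge 2$. Bei, Ding, Li and Wang~\cite{BDLW26} raised the guarantee to $\frac{5}{9}$, and to $\frac{2}{3}$ for up to four agents. To our knowledge, the best ratio for general $n$ is that of the following theorem of Feige~\cite{Fei26}, for which we give a new proof.

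\begin{theorem}
\label{thm:main}
Every instance with subjective divisibility has a $\frac{3}{5}$-MMS allocation.
\end{theorem}

Feige's algorithm builds on the lone divider method~\cite{Kuh67}, which was applied to maximin shares in~\cite{PW14} and to sellable goods in~\cite{FG26}. It has four types of steps. We take all four from~\cite{Fei26}, together with the rule of cutting off as little of an item as possible and the threshold of $\frac{2}{5}\MMS_i$ for large items. Forerunners of these steps appear in~\cite{BLL25, BDLW26}.

What we simplify is the argument that the algorithm never gets stuck, which is the bulk of the proof. In~\cite{Fei26} one follows the maximin partition of each agent through the run, rearranging it, lowering item values, and counting steps of different kinds. The divider then needs two separate partitioning procedures. One of them rests on a maximum matching among her large items, and on balancing the value she wastes against a surplus from earlier steps.

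We replace all of this by a {\em weight}, which discounts large indivisible items. In units in which the MMS is~5, we maintain that each agent sees value at least~5 and weight at least~4 per remaining agent. These two inequalities make no reference to a partition or to the history of the run, and they allow the divider to use a single greedy rule. The proof uses no outside result other than Hall's theorem.

The greedy rule is Graham's LPT rule~\cite{Gra69}. Weight functions are a standard tool in bin packing~\cite{JDU74}, and capping item values is the idea behind the truncated proportional share~\cite{BEF21}. Our budget of~4 per agent corresponds to the loss bound $2 - 2\rho$ of~\cite{Fei26}. The contribution of this note is the particular weight, and the observation that the two inequalities suffice (Lemmas~\ref{lem:start}--\ref{lem:greedy}).

\section{A $\frac{3}{5}$-MMS algorithm with two invariants}

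Agents whose MMS is~0 need nothing, and are dismissed. For every other agent $i$, scale $v_i$ so that $\MMS_i = 5$. Then lower to~5 the value of every indivisible item worth more than~5. Each bundle of her maximin partition is still worth at least~5. It suffices to give her a bundle of value at least~3, and we call such a bundle {\em acceptable} for her.

An item $e$ is {\em large} for $i$ if $v_i(e) \ge 2$, and {\em shareable} for $i$ if it is both large and divisible for her. Its {\em weight} is
$$w_i(e) = \begin{cases} \max\{2,\; v_i(e) - 1\} & \text{if $e$ is large and indivisible for $i$,}\\ v_i(e) & \text{otherwise.}\end{cases}$$
Thus weight never exceeds value. An indivisible item has weight at most~4, and at most~2 if its value is below~3. The weight of a set of items is the sum of their weights.

In each step of the algorithm, some agents leave with acceptable bundles. Let $n'$ be the number of {\em active} agents (those who have not left), and let $R$ be the set of available items, initially $\items$. If a fraction $\alpha$ of an item $e$ is handed out, the remainder replaces $e$ in $R$ and is treated as an item like any other. It is divisible and worth $(1-\alpha)v_i(e)$ for the agents $i$ for whom $e$ was divisible, and it is worth~0 for all others. We shall maintain, for every active agent $i$, the invariants
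\begin{equation}
\label{eq:inv}
v_i(R) \ge 5n' \qquad \text{and} \qquad w_i(R) \ge 4n'.
\end{equation}

The {\em greedy partition} of agent $i$ is formed as follows. Start with $n'$ empty bundles, go through $R$ in non-increasing order of $v_i$, and add each item, uncut, to a bundle that currently has the least value under $v_i$.

While there are active agents, execute the first applicable step in this list.

\begin{enumerate}

\item {\em One-agent step.} Some item is acceptable for some agent. Choose an agent, an item $e$ and a fraction $\alpha$ such that $\alpha e$ is acceptable for her, with $\alpha$ as small as possible. She leaves with $\alpha e$.

\item {\em Two-agent step.} There are two agents, three distinct items $e_1, e_2, e$, and fractions with $\alpha_1 + \alpha_2 \le 1$, such that $e_1 + \alpha_1 e$ is acceptable for the first agent and $e_2 + \alpha_2 e$ for the second. Make such a choice with $\alpha_1 + \alpha_2$ as small as possible. The two agents leave with these bundles.

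\item {\em Lone divider step.} Some agent, the divider, accepts all $n'$ bundles of her greedy partition. Match a nonempty set of these bundles to agents who accept them, so that no unmatched agent accepts a matched bundle. The matched agents leave with their bundles.

\item {\em 2-matching step.} Every agent has at least two shareable items, and no item is shareable for two agents. Every agent leaves with two of her shareable items, which together are worth at least~4 to her.

\end{enumerate}

The matching in step~3 is known as an {\em envy-free matching}~\cite{AS22}, and it exists by the following standard argument. For a set $S$ of bundles, let $N(S)$ be the set of active agents who accept at least one of them. Take a minimal nonempty $S$ with $|N(S)| \le |S|$; the set of all $n'$ bundles satisfies this inequality. Every nonempty $T \subsetneq S$ has $|N(T)| > |T|$. Also $|N(S)| \ge |S|$: if $|S| = 1$ this is because of the divider, and otherwise we take $T$ of size $|S| - 1$. By Hall's theorem, $S$ can be matched perfectly with $N(S)$, as required.

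\subsection{Analysis of the invariants}

\begin{lemma}
\label{lem:start}
Initially, $v_i(\items) \ge 5n$ and $w_i(\items) \ge 4n$ for every active agent $i$. In particular, \eqref{eq:inv} holds.
\end{lemma}

\begin{proof}
Take the $n$ bundles of a maximin partition of $i$, each of value at least~5. Let a proper fraction of an item weigh as much as it is worth to $i$. A bundle with at most one large indivisible item has weight at least $5 - 1$, and a bundle with two or more has weight at least $2 + 2$. Now sum over the bundles.
\end{proof}

\begin{lemma}
\label{lem:steps}
Every step preserves~\eqref{eq:inv}.
\end{lemma}

\begin{proof}
Let $i$ be an agent who remains active after the step, which is then not a 2-matching step. We show that $R$ loses at most~5 in value and at most~4 in weight per leaving agent.

{\em One-agent step.} If $e$ is indivisible for $i$, she loses value at most~5 and weight at most~4. If $e$ is divisible for $i$, she loses $\alpha v_i(e)$ in both. This is at most~3, since otherwise she would accept a smaller fraction of $e$.

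{\em Two-agent step.} As step~1 is not applicable, every item is worth less than~3. If $e$ is indivisible for $i$, she loses value at most $3 + 3 + 3 \le 2 \cdot 5$ and weight at most $3 + 3 + 2 = 2 \cdot 4$. If $e$ is divisible for $i$, then $v_i(e_t) + \alpha_t v_i(e) \le 3$ for $t = 1, 2$, since otherwise she could replace the recipient of $e_t$ and use a smaller $\alpha_t$. So she loses at most~6 in value and in weight.

{\em Lone divider step.} No item is cut, and each bundle handed out has value below~3 for $i$, hence also weight below~3.
\end{proof}

\subsection{Showing that some step is always applicable}

\begin{lemma}
\label{lem:greedy}
Suppose that agent $i$ satisfies~\eqref{eq:inv} and values every item of $R$ below~3. If some bundle of her greedy partition is not acceptable for her, then she has more than $n'$ large items, and at least two shareable items.
\end{lemma}

\begin{proof}
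Some bundle stays below~3 throughout, so every bundle was worth less than~3 just before it received its last item. Note also that large items are placed first, and go to empty bundles as long as there are any.

Suppose that there are at most $n'$ large items. Then every nonempty bundle either is a single large item, or has a last item of value below~2. So every bundle is worth less than~5, contradicting $v_i(R) \ge 5n'$.

Hence there are more than $n'$ large items, and every bundle starts with one. Let $c(B) = \sum_{e \in B} \min\{v_i(e), 2\}$. We claim that $c(B) \le 4$ for every bundle $B$. This is clear if $B$ has at most two items. Otherwise, the items strictly between the first and the last have total value below $3 - 2 = 1$. The last item is worth no more than any of them, so $c(B) < 2 + 1 + 1$.

The unacceptable bundle has $c(B) < 3$, and therefore $c(R) < 4n' - 1$. Since all values are below~3, we have $w_i(e) = \min\{v_i(e), 2\}$ unless $e$ is shareable, in which case $w_i(e)$ is larger by less than~1. As $w_i(R) \ge 4n'$, at least two items are shareable.
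\end{proof}

\begin{corollary}
\label{cor:progress}
If $n' \ge 1$ and~\eqref{eq:inv} holds, then some step is applicable.
\end{corollary}

\begin{proof}
Suppose that steps 1--3 are not applicable. Then $n' \ge 2$, because a sole agent accepts $R$. By Lemma~\ref{lem:greedy}, every agent has at least three large items and at least two shareable ones.

Suppose that an item $e$ is shareable for two agents. Choose $e_1 \ne e$ that is large for the first, and $e_2 \notin \{e, e_1\}$ that is large for the second. With half of $e$ each, both get value at least $2 + 1$, so step~2 is applicable, a contradiction. Hence no item is shareable for two agents, and step~4 is applicable.
\end{proof}

By Lemmas~\ref{lem:start} and~\ref{lem:steps} the invariants hold throughout, so by Corollary~\ref{cor:progress} the algorithm continues as long as some agent is active. In each step at least one agent leaves, and agents leave only with acceptable bundles. Theorem~\ref{thm:main} follows.

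\section{Discussion}

The algorithm of~\cite{Fei26} runs in polynomial time when it is given the MMS values, which are NP-hard to compute. Without them, the guarantee stated there is $\frac{3}{5} - \epsilon$. Our proof uses the MMS values only in Lemma~\ref{lem:start}, whose conclusion is easy to test, and this removes the loss of $\epsilon$.

\begin{proposition}
\label{prop:poly}
Given the sets $D_i$ and rational item values, a $\frac{3}{5}$-MMS allocation can be computed in polynomial time.
\end{proposition}

\begin{proof}
Multiply the original valuation of agent $i$ by $\lambda \ge 0$, and cap her indivisible items at~5. The total value and the total weight of $\items$ are continuous, non-decreasing and piecewise linear in $\lambda$, with breakpoints only where an item reaches value 2, 3 or~5. So in polynomial time we can find the least $\lambda_i$ at which they are at least $5n$ and $4n$ respectively, or determine that there is none. If $\MMS_i > 0$, then by Lemma~\ref{lem:start} the number $\lambda_i$ exists and is at most $5/\MMS_i$. Dismiss the agents for whom it does not exist, and run the algorithm with these scalings. The invariants hold initially, so every other agent gets original value at least $3/\lambda_i \ge \frac{3}{5}\MMS_i$.

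There are at most $n$ steps. Steps 1, 2 and~4 are found by enumeration. For step~3, an envy-free matching of maximum cardinality in a bipartite graph can be found in polynomial time~\cite{AS22}. Finally, record each available item as a fraction of an original item. A step cuts at most one item, and its new fraction is an affine function of at most three old fractions, with coefficients formed from a constant number of scaled input values. Hence a common denominator of the fractions grows by only polynomially many bits per step.
\end{proof}

Neither inequality in~\eqref{eq:inv} suffices by itself, even for four identical agents and indivisible items. Seven items of value $2.9$ satisfy the first, and eleven items of value $1.49$ satisfy the second. In neither case are there four disjoint acceptable bundles.

We do not improve the ratio $\frac{3}{5}$. As in~\cite{Fei26}, the two-agent step with an indivisible shared item is an obstacle: it can use up the entire weight budget, since $3 + 3 + 2 = 2 \cdot 4$. To our knowledge, it remains open whether $\frac{2}{3}$-MMS allocations exist for every $n \ge 5$.

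\end{document}
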